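\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Jn}{Jn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bs}{\backslash}

\title[Intersections of reflection subgroups]{Intersections of finitely generated reflection subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

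\begin{document}

\begin{abstract}
We prove that reflection subgroups of an arbitrary Coxeter group have the Howson property: the intersection of two finitely generated reflection subgroups is finitely generated. The intersection need not be a reflection subgroup, but it is finitely presented, undistorted and virtually of type $F$, and generators for it can be computed. For right-angled and for word hyperbolic Coxeter groups, we also prove analogues of Hanna Neumann's inequality, which bound the number of generators of the intersection polynomially in the ranks of the two subgroups. In the right-angled case there is a bound which does not depend on the ambient group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(W,S)$ be a Coxeter system. A subgroup of $W$ generated by conjugates of elements of $S$ is called a reflection subgroup. Deodhar \cite{Deo} and Dyer \cite{DyRef} showed that such a subgroup is itself a Coxeter group, with a canonical set of generators. The best understood examples are the parabolic subgroups, any two of which intersect in another. The intersection of two general reflection subgroups may be infinite and yet contain no reflection, and the reflections which it does contain may generate a Coxeter group of infinite rank.

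Howson \cite{How} proved that two finitely generated subgroups of a free group have finitely generated intersection. He bounded the rank of the intersection in terms of the ranks of the two subgroups. The bound was improved by Hanna Neumann \cite{Neu} and brought to its sharp form by Friedman \cite{Fri} and Mineyev \cite{Min}. Howson's theorem fails in $F_2\times\mathbb{Z}$ \cite{Mol}, and therefore in many Coxeter groups. This paper is concerned with whether it holds for their reflection subgroups.

A positive answer was known in special cases. Dani and Levcovitz \cite{DL} proved that finitely generated reflection subgroups of right-angled Coxeter groups are quasiconvex, so that Short's theorem \cite{Sho} on intersections of quasiconvex subgroups applies. For reflection groups of real hyperbolic space, one has the results of Susskind and Swarup \cite{SS} on geometrically finite groups. We know of no earlier result covering all Coxeter groups. Quasiconvexity in the Cayley graph is not available in general, as the infinite dihedral reflection subgroups in type $\widetilde A_2$ show.

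We prove Howson's theorem for reflection subgroups of every Coxeter group. The proof replaces geodesics of the Cayley graph by straight segments in the Tits cone. Its main step shows that the convex hull of an orbit of a reflection subgroup meets only finitely many chambers of $W$, up to the action of that subgroup. This rests on Dyer's theorem \cite{DyIm} that the imaginary cone of a reflection subgroup is contained in that of $W$.

Finiteness statements of this kind give no bound in terms of ranks, since reflection subgroups of a fixed rank can have arbitrarily long generators. We obtain such bounds when $W$ is right-angled or word hyperbolic, by finding substitutes for the branch vertices of Stallings' graphs \cite{Sta}. The bounds are surely far from sharp, and we have not been able to prove one for all Coxeter groups.

\section{Overview of results}\label{s:1}

\subsection{Coxeter groups and root systems}\label{roots}
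Unless otherwise stated, $(W,S)$ has finite rank $n=|S|\geq 1$. Its length function is denoted $\ell$, and $d(x,y):=\ell(x^{-1}y)$ is the distance in its Cayley graph. Let $E$ be the standard reflection representation of $W$, with its basis $\Pi=\{\alpha_s\mid s\in S\}$ of simple roots and its invariant form $B$. Thus $B(\alpha_r,\alpha_s)=-\cos(\pi/m_{r,s})$, which is read as $-1$ if $m_{r,s}=\infty$. Let $\Phi=\Phi^+\cup\Phi^-$ be the root system, and let $s_\alpha$ be the reflection in $\alpha\in\Phi$. For $w\in W$ and $\alpha\in\Phi$, put
\[
\Phi_w:=\{\beta\in\Phi^+\mid w^{-1}\beta\in\Phi^-\},\qquad
\mathcal{H}_\alpha:=\{x\in W\mid x^{-1}\alpha\in\Phi^+\}.
\]
The sets $\mathcal H_\alpha$ are the \emph{half-spaces} of $W$. A root $\alpha$ \emph{separates} two elements if exactly one of them lies in $\mathcal H_\alpha$. There are $d(x,y)$ positive roots separating $x$ from $y$; in particular, $|\Phi_w|=\ell(w)$. General references are \cite{Bou}, \cite{Hum} and \cite{Dav}.

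\subsection{Intersections of reflection subgroups}
The \emph{rank} of a reflection subgroup is the number of its canonical generators (see \ref{refsub}). It is finite exactly when the subgroup is finitely generated.

A group is \emph{of type $F$} if it has a finite classifying space. A group with a finite index subgroup of type $F$ is finitely presented. A finitely generated subgroup of $W$ is \emph{undistorted} if its word length is bounded by a constant multiple of $\ell$. Our first main result, and its corollary, are proved in Section \ref{s:3}.

\begin{thm}\label{main}
Let $U_1,\ldots,U_k$ be finitely generated reflection subgroups of $W$, and let $H:=U_1\cap\cdots\cap U_k$.
\begin{enumerate}
\item $H$ is finitely generated and undistorted in $W$.
\item $H$ has a finite index subgroup of type $F$. In particular, $H$ is finitely presented.
\end{enumerate}
\end{thm}

The theorem also holds if $S$ is infinite, since all the $U_i$ lie in one standard parabolic subgroup of finite rank.

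\begin{cor}\label{algo}
There is an algorithm which, given the Coxeter matrix of $(W,S)$ and the canonical generators of $U_1,\ldots,U_k$, returns a finite generating set of $U_1\cap\cdots\cap U_k$.
\end{cor}

\begin{ex}
Let $W_3=\langle r\rangle*\langle s\rangle*\langle t\rangle$ be the universal Coxeter group of rank three. The reflection subgroups $\langle s,tst\rangle$ and $\langle t,sts\rangle$ intersect in the infinite cyclic group $\langle (st)^2\rangle$. By the normal form in free products,
\[
\langle r,s,tst\rangle\cap\langle r,t,sts\rangle=\langle r\rangle*\langle (st)^2\rangle .
\]
The reflections in this group generate the normal closure of $r$ in it, which has infinite rank.
\end{ex}

\subsection{Bounds in terms of rank}
Write $\gen(H)$ for the least number of generators of a group $H$. Recall that $(W,S)$ is \emph{right-angled} if $m_{r,s}\in\{2,\infty\}$ for all $r\neq s$. The next two theorems are proved in Sections \ref{s:4} and \ref{s:5} respectively. Their proofs do not use Theorem \ref{main}.

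\begin{thm}\label{ra}
Assume that $(W,S)$ is right-angled. Let $U$ and $V$ be reflection subgroups of finite ranks $a,b\geq 1$, and let $m:=\min(n,a+b)$. Then
\[
\gen(U\cap V)\leq m\,(81ab)^{m^2}.
\]
In particular, $\gen(U\cap V)$ is bounded by a function of $a$ and $b$ alone.
\end{thm}

\begin{thm}\label{hyp}
Assume that $W$ is word hyperbolic. There is a constant $c$, depending only on $(W,S)$, such that
\[
\gen(U\cap V)\leq c\,(ab)^{n+3}
\]
for all reflection subgroups $U$ and $V$ of finite ranks $a,b\geq1$.
\end{thm}

\begin{ex}
In Theorems \ref{main} and \ref{ra}, it is not enough that one of two subgroups be a reflection subgroup. We adapt the example of \cite{Mol}. The right-angled group $W=W_3\times D_\infty$ has a finite index subgroup $F\times\langle z\rangle$, where $F\seq W_3$ is free on $x,y$ and $z\in D_\infty$ has infinite order.

The group $\langle xz,y\rangle$ meets the standard parabolic subgroup $W_3$ in the normal closure of $y$ in $F$, which is not finitely generated. For $N\geq1$, the group $\langle xz,y,z^N\rangle$ has finite index in $W$ and meets $W_3$ in a free group of rank $N+1$. So Theorem \ref{ra} does not extend to quasiconvex subgroups either.
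\end{ex}

\section{Background on reflection subgroups and group actions}\label{s:2}

\subsection{Reflection subgroups}\label{refsub}
Let $U$ be a reflection subgroup, and put $\Phi_U^+:=\{\alpha\in\Phi^+\mid s_\alpha\in U\}$. By \cite{DyRef} (see also \cite{Deo}, \cite{DyIm}), there is a canonical subset $\Pi_U\seq\Phi_U^+$ with the following properties.
\begin{enumerate}
\item The reflections $s_\beta$, for $\beta\in\Pi_U$, are Coxeter generators of $U$. Any set of reflections which generates $U$ has at least $|\Pi_U|$ elements.
\item For distinct $\beta,\gamma\in\Pi_U$, one has $B(\beta,\gamma)=-\cos(\pi/m)$ if $s_\beta s_\gamma$ has finite order $m$, and $B(\beta,\gamma)\leq-1$ otherwise.
\item $\Phi_U^+\seq\cone(\Pi_U)$, and $s_\beta$ permutes $\Phi_U^+\sm\{\beta\}$ for $\beta\in\Pi_U$.
\item Let $\ell_U$ be the length function of $U$. For $u\in U$ and $\beta\in\Pi_U$, one has $\ell_U(s_\beta u)<\ell_U(u)$ if and only if $u^{-1}\beta\in\Phi^-$.
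\item $D_U:=\bigcap_{\beta\in\Pi_U}\mathcal H_\beta$ contains exactly one element of each coset $Uw$.
\end{enumerate}

For $J\seq\Pi_U$, let $U_J:=\langle s_\beta\mid\beta\in J\rangle$. We call $J$ \emph{spherical} if $U_J$ is finite. For finite $J$, this is equivalent to positive definiteness of the Gram matrix of $J$. Hence spherical sets are linearly independent and have at most $n$ elements.

Choosing an element of least $\ell_U$-length in the coset $U_Ju$ and using (d), we see that every $u\in U$ can be written as
\begin{equation}\label{factor}
u=gu',\quad\text{where $g\in U_J$, and $u'=1$ or $u'\in\mathcal H_{-\beta}$ for some $\beta\in\Pi_U\sm J$.}
\end{equation}

\subsection{The imaginary cone}
For a reflection subgroup $U$, including $U=W$, define
\[
K_U:=\{v\in\cone(\Pi_U)\mid B(v,\beta)\leq0\text{ for all }\beta\in\Pi_U\}.
\]
The \emph{imaginary cone} of $U$ is $Z_U:=\bigcup_{u\in U}uK_U$. We use the following theorem of Dyer.

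\begin{thm}[{\cite[Theorem 6.3]{DyIm}}]\label{imag}
For every reflection subgroup $U$ of $W$, one has $Z_U\seq Z_W$.
\end{thm}

\subsection{Counting orbits and generators}
Subgroups of $W$ act on $W$ by left multiplication. The proofs of all three theorems end with the two standard lemmas below. The first is the counting argument behind \cite{Sta} and \cite{Sho}.

\begin{lem}\label{orbits}
Let $U,V$ be subgroups of $W$. Let $X\seq W$ be $U$-stable and $Y\seq W$ be $V$-stable. Then
\[
|(U\cap V)\bs(X\cap Y)|\leq|U\bs X|\,|V\bs Y|.
\]
\end{lem}

\begin{proof}
The map $(U\cap V)x\mapsto(Ux,Vx)$ is injective, since $Ux\cap Vx=(U\cap V)x$.
\end{proof}

\begin{lem}\label{graph}
Suppose that a group $H$ acts on a connected graph of valence at most $k$, and that the action on vertices is free with $j<\infty$ orbits. Let $o$ be a vertex. Then $H$ has a generating set $\Sigma$ such that:
\begin{enumerate}
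\item $|\Sigma|\leq jk$.
\item For $\sigma\in\Sigma$, the graph distance from $o$ to $\sigma o$ is less than $2j$.
\item If the graph distance from $o$ to $ho$ is $r$, then $h$ is a product of $r$ elements of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a connected set $X\ni o$ of representatives for the orbits of vertices. Let $\Sigma$ consist of all $\sigma\in H$ such that some edge joins $X$ to $\sigma X$. The translates of $X$ partition the vertices, so (a) holds. Connectedness of $X$ gives (b). An edge from $hX$ to $h'X$ has $h^{-1}h'\in\Sigma$, which proves (c) and shows that $\Sigma$ generates $H$.
\end{proof}

\section{Convex hulls of orbits in the Tits cone}\label{s:3}

\subsection{}\label{hull}
The group $W$ acts on $E^*$, with fundamental chamber
\[
C:=\{f\in E^*\mid f(\Pi)\seq\R_{\geq0}\}.
\]
Define $\rho\in C$ by $\rho(\alpha)=1$ for $\alpha\in\Pi$. For $v\in E$, write $v^*:=B(v,-)\in E^*$, so that $s_\beta f=f-2f(\beta)\beta^*$ for $\beta\in\Phi$. Note that
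\begin{equation}\label{pos}
(w\rho)(\alpha)>0\qquad\text{for $w\in W$ and $\alpha\in\Phi^+\sm\Phi_w$.}
\end{equation}

For any subgroup $H$ of $W$, define
\[
P(H):=\conv(H\rho),\qquad \Omega(H):=\{w\in W\mid wC\cap P(H)\neq\emptyset\}.
\]
Both sets are $H$-stable, and $H\seq\Omega(H)$. By \eqref{pos}, each $f\in P(H)$ is positive on all but finitely many positive roots.

We shall study the condition that $H\bs\Omega(H)$ be finite. It is in the spirit of Looijenga's actions of polyhedral type \cite{Loo}, but we need no result of that theory.

\begin{prop}\label{finite}
If $U$ is a finitely generated reflection subgroup, then $U\bs\Omega(U)$ is finite.
\end{prop}

\begin{proof}
Put $\Gamma:=\Pi_U$. This finite set may be linearly dependent, so we work with coefficients. For $c\in\R^\Gamma$, let $v_c:=\sum_{\beta\in\Gamma}c_\beta\beta$ and $f_c:=\rho-v_c^*$. Consider the polyhedron
\[
Q:=\{c\in\R^\Gamma\mid c_\beta\geq0\text{ and }f_c(\beta)\geq0\text{ for all }\beta\in\Gamma\}.
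\]

We show first that every $U$-orbit in $P(U)$ contains a point $f_c$ with $c\in Q$. If $\beta\in\Gamma$ and $\ell_U(s_\beta u)>\ell_U(u)$, then
\[
s_\beta u\rho=u\rho-2\rho(u^{-1}\beta)\beta^*,\qquad \rho(u^{-1}\beta)>0,
\]
by \ref{refsub}(d). By induction and convexity, each point of $P(U)$ is of the form $f_c$ with $c\geq0$. In a given orbit, choose a point which is negative on as few elements of $\Phi_U^+$ as possible; this number is finite by \ref{hull}. By \ref{refsub}(c), the chosen point is non-negative on $\Gamma$, as required.

The polyhedron $Q$ contains $0$ and contains no line. It is therefore the sum of the convex hull of its finitely many vertices and its recession cone
\[
Q_\infty=\{c\in\R^\Gamma\mid c_\beta\geq0\text{ and }B(v_c,\beta)\leq0\text{ for all }\beta\in\Gamma\},
\]
and $Q_\infty$ is generated by finitely many vectors $e_1,\ldots,e_p$.

Let $c$ be a vertex of $Q$, and let $J:=\{\beta\in\Gamma\mid c_\beta>0\}$. For $\beta\in\Gamma\sm J$, we have $f_c(\beta)\geq\rho(\beta)>0$ by \ref{refsub}(b). At least $|\Gamma|$ of the defining inequalities of $Q$ are equalities at $c$. This forces $B(v_c,\beta)=\rho(\beta)>0$ for all $\beta\in J$. For real numbers $(x_\beta)_{\beta\in J}$, the vector $x=\sum_{\beta\in J}x_\beta c_\beta\beta$ satisfies
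\[
B(x,x)=\sum_{\beta\in J}x_\beta^2c_\beta B(v_c,\beta)-\sum_{\{\beta,\gamma\}\seq J}c_\beta c_\gamma B(\beta,\gamma)(x_\beta-x_\gamma)^2,
\]
where the second sum is over two-element subsets. This is positive unless all $x_\beta$ vanish, so $J$ is spherical. The average of $U_J\rho$ vanishes on $J$ and has the form $\rho-v^*$ with $v\in\Span(J)$. The same is true of $f_c$, and $B$ is non-degenerate on $\Span(J)$. Hence
\begin{equation}\label{average}
f_c=\frac1{|U_J|}\sum_{g\in U_J}g\rho.
\end{equation}

We turn to the recession cone. Each $v_{e_i}$ lies in $K_U$. By Theorem \ref{imag}, there is $w_i\in W$ with $w_i^{-1}v_{e_i}\in K_W$. It follows that
\begin{equation}\label{ray}
B(v_{e_i},\alpha)=B(w_i^{-1}v_{e_i},w_i^{-1}\alpha)\leq0\qquad\text{for }\alpha\in\Phi^+\sm\Phi_{w_i}.
\end{equation}

Define the finite set
\begin{equation}\label{psi}
\Psi_U:=\bigcup_{i=1}^p\Phi_{w_i}\ \cup\bigcup_{J\text{ spherical}}\ \bigcup_{g\in U_J}\Phi_g .
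\end{equation}
For $c\in Q$, the functional $f_c$ is a convex combination of functionals \eqref{average}, minus a non-negative combination of the $v_{e_i}^*$. By \eqref{pos} and \eqref{ray}, $f_c$ is strictly positive on $\Phi^+\sm\Psi_U$. If $f_c\in wC$, then $f_c\leq0$ on $\Phi_w$, so $\Phi_w\seq\Psi_U$. Together with the first step, this shows that every $U$-orbit in $\Omega(U)$ contains an element of length at most $|\Psi_U|$. Therefore
\begin{equation}\label{bound}
|U\bs\Omega(U)|\leq(n+1)^{|\Psi_U|},
\end{equation}
which proves the proposition.
\end{proof}

\begin{prop}\label{nerve}
Let $H$ be a subgroup of $W$ with $j:=|H\bs\Omega(H)|<\infty$. Let $L$ be the greatest length of an element of a finite standard parabolic subgroup of $W$.
\begin{enumerate}
\item $H$ is generated by its elements of length at most $2jL$, and is undistorted.
\item $H$ has a finite index subgroup of type $F$.
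\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal N$ be the nerve of the cover of $P(H)$ by the sets $wC\cap P(H)$, for $w\in\Omega(H)$. The group $H$ acts on $\mathcal N$, freely on the vertices. Suppose that $f\in wC\cap w'C\cap P(H)$. Since $C$ is a strict fundamental domain for $W$ on the Tits cone, $w^{-1}w'$ lies in the stabilizer of $w^{-1}f\in C$. This stabilizer is a standard parabolic subgroup, and it is finite because $f$ vanishes on only finitely many roots. So adjacent vertices of $\mathcal N$ satisfy $d(w,w')\leq L$. In particular, $\mathcal N$ has bounded valence and finitely many $H$-orbits of simplices.

We claim that $\mathcal N$ is contractible. Let $A$ be a non-empty finite subset of $H$. If $wC$ meets the polytope $\conv(A\rho)$, then $\Phi_w\seq\bigcup_{h\in A}\Phi_h$ by \eqref{pos}. The chambers thus cut out a finite cover of this polytope by compact convex sets. Its nerve $\mathcal N_A$ is contractible by the nerve theorem \cite[\S10]{Bjo}. As $\mathcal N$ is the directed union of its subcomplexes $\mathcal N_A$, the claim follows.

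We prove (a). The first assertion follows from Lemma \ref{graph}(b), applied to the $1$-skeleton of $\mathcal N$ with $o=1$. Let $h\in H$. The segment from $\rho$ to $h\rho$ lies in $P(H)$. Each root in $\Phi_h$ vanishes at one point of it, and the other positive roots vanish nowhere on it. These points divide the segment into at most $\ell(h)+1$ closed intervals, each contained in one chamber. Hence $1$ and $h$ are joined in $\mathcal N$ by a path of length at most $\ell(h)$. By Lemma \ref{graph}(c), $H$ is undistorted.

We prove (b). By Selberg's lemma, the finitely generated linear group $W$ has a torsion-free subgroup $W_0$ of finite index. Stabilizers of simplices of $\mathcal N$ are finite, so $H\cap W_0$ acts freely and cocompactly on $\mathcal N$. The quotient is a finite classifying space for $H\cap W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $P(H)\seq P(U_i)$ for each $i$, so $\Omega(H)\seq\bigcap_i\Omega(U_i)$. By Lemma \ref{orbits} and Proposition \ref{finite},
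\[
|H\bs\Omega(H)|\leq\prod_{i=1}^k|U_i\bs\Omega(U_i)|<\infty .
\]
The theorem now follows from Proposition \ref{nerve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algo}]
The coordinates of roots are real algebraic numbers. For $U=U_i$, one can therefore compute the spherical subsets of $\Pi_U$ and generators $e_1,\ldots,e_p$ of $Q_\infty$. Elements $w_1,\ldots,w_p$ as in \eqref{ray} are found by enumerating $W$, and the search ends by Theorem \ref{imag}. This gives the sets \eqref{psi}. By \eqref{bound} and the preceding proof, we obtain an upper bound for $|H\bs\Omega(H)|$.

By Proposition \ref{nerve}(a), it remains to test finitely many elements $w$ for membership in each $U_i$. As long as $w^{-1}\beta\in\Phi^-$ for some $\beta\in\Pi_{U_i}$, replace $w$ by the shorter element $s_\beta w$. By \ref{refsub}(e), this process ends at $1$ if and only if $w\in U_i$.
\end{proof}

\section{Right-angled Coxeter groups}\label{s:4}

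\subsection{Medians}
In this section $(W,S)$ is right-angled. Its Cayley graph is then the $1$-skeleton of a $\mathrm{CAT}(0)$ cube complex \cite{Dav}, and so is a median graph. Thus, for $x,y,z\in W$, there is a unique element $\mu(x,y,z)$ lying in each half-space which contains at least two of $x,y,z$. It lies on a geodesic between any two of them.

A subset of $W$ is \emph{median closed} if it is closed under $\mu$. The use of such subsets to prove finite generation is due to Fioravanti \cite{Fio}; see also \cite{FLS}. We need the following quantitative version.

\begin{lem}\label{median}
Let $H$ be a subgroup of $W$, and let $M\neq\emptyset$ be an $H$-stable, median closed subset of $W$ with $H\bs M$ finite. Then $\gen(H)\leq n\,|H\bs M|$.
\end{lem}

\begin{proof}
Join distinct $x,y\in M$ by an edge if no other element of $M$ lies on a geodesic from $x$ to $y$. The resulting graph is $H$-invariant, and it is connected by induction on $d(x,y)$.

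For each neighbor $y$ of $x$, choose $s\in S$ with $\ell(sx^{-1}y)<\ell(x^{-1}y)$, so that $x\alpha_s$ separates $x$ from $y$. Suppose the same $s$ is chosen for $y$ and $y'$. Then $x\alpha_s$ also separates $x$ from $z:=\mu(x,y,y')\in M$, so $z\neq x$. Since $z$ lies on geodesics from $x$ to $y$ and from $x$ to $y'$, we get $y=z=y'$. The valence is therefore at most $n$, and Lemma \ref{graph}(a) applies.
\end{proof}

\subsection{}\label{types}
Let $U$ be a reflection subgroup of finite rank $a\geq1$. Define $M(U)$ to be the set of all $x\in W$ such that
\[
\mathcal H_\alpha\cap U=\mathcal H_{\alpha'}\cap U\implies(x\in\mathcal H_\alpha\iff x\in\mathcal H_{\alpha'}),\qquad\text{for all }\alpha,\alpha'\in\Phi .
\]
Directly from the definitions, $M(U)$ contains $U$, is $U$-stable and is median closed.

Say that $\alpha\in\Phi^+$ \emph{cuts} $D_U$ if it separates two elements of $D_U$. The \emph{type} of $\alpha$ is the family
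\[
(\sgn B(\alpha,\beta))_{\beta\in\Pi_U}\in\{0,\pm1\}^{\Pi_U}.
\]

\begin{prop}\label{racount}
Let notation be as in \ref{types}.
\begin{enumerate}
\item If $\alpha\in\Phi^+$ cuts $D_U$, then $\mathcal H_\alpha\cap U$ depends only on the type of $\alpha$.
\item $|U\bs M(U)|\leq(9a)^{n^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a). Let $\beta\in\Pi_U$ be such that $\epsilon:=\sgn B(\alpha,\beta)\neq0$, and put $\gamma:=-\epsilon\alpha$. The form $B$ takes integer values on roots, so $B(\gamma,\beta)\leq-1$. Also $\gamma\neq-\beta$, since $\beta$ does not cut $D_U$. Hence $\cone(\{\beta,\gamma\})$ contains infinitely many roots. Each of them separates every element of $\mathcal H_\beta\cap\mathcal H_\gamma$ from every element of $\mathcal H_{-\beta}\cap\mathcal H_{-\gamma}$, so one of these two sets is empty. The first is not, because $D_U\seq\mathcal H_\beta$ and $\alpha$ cuts $D_U$. Therefore
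\begin{equation}\label{nest}
\mathcal H_{-\beta}\seq\mathcal H_{-\epsilon\alpha}.
\end{equation}

Now let $J:=\{\beta\in\Pi_U\mid B(\alpha,\beta)=0\}$, and factor $u\in U$ as $u=gu'$ according to \eqref{factor}. This factorization can be chosen to depend only on $u$ and $J$. Since $g$ fixes $\alpha$, we have $u\in\mathcal H_\alpha$ if and only if $u'\in\mathcal H_\alpha$. This holds if $u'=1$. Otherwise $u'\in\mathcal H_{-\beta}$ for some $\beta\in\Pi_U\sm J$, and by \eqref{nest} it holds if and only if $B(\alpha,\beta)<0$. This proves (a).

We prove (b). A family of $k$ linear forms on $\R^n$ has at most $\sum_{i=0}^n2^i\binom ki\leq(2k+1)^n$ sign vectors, by the usual induction on $k$. Hence the number $N$ of types of roots cutting $D_U$ is at most $(3a)^n$. Choose one root cutting $D_U$ of each such type, say $\alpha_1,\ldots,\alpha_N$.

By \ref{refsub}(e), it suffices to count the elements $x\in M(U)\cap D_U$. Such an element is determined by $\Phi_x$. Since $1\in D_U$, the set $\Phi_x$ consists of roots cutting $D_U$. By (a) and the definition of $M(U)$, whether a root cutting $D_U$ belongs to $\Phi_x$ depends only on its type. So $x$ is determined by the signs of $x\rho\in E^*$ on $\alpha_1,\ldots,\alpha_N$. The number of possibilities is at most
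\[
(2N+1)^n\leq3^n(3a)^{n^2}\leq(9a)^{n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ra}]
The set $M(U)\cap M(V)$ contains $1$, is median closed and is stable under $U\cap V$. By Lemma \ref{orbits} and Proposition \ref{racount}(b), it has at most $(81ab)^{n^2}$ orbits. Lemma \ref{median} gives $\gen(U\cap V)\leq n(81ab)^{n^2}$.

The reflection subgroup $W':=\langle U,V\rangle$ has rank at most $a+b$ by \ref{refsub}(a). It is right-angled by \ref{refsub}(b), since $B$ is integral on roots. The reflections of the Coxeter group $W'$ are the reflections of $W$ which it contains \cite{DyRef}. So $U$ and $V$ are reflection subgroups of $W'$, and by \ref{refsub}(a) their ranks are still $a$ and $b$. Applying the first paragraph to $W'$ completes the proof.
\end{proof}

\section{Word hyperbolic Coxeter groups}\label{s:5}

\subsection{}\label{hypfacts}
In this section $W$ is word hyperbolic, and a \emph{constant} is a number which depends only on $(W,S)$. Write
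\[
(x|y)_w:=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr).
\]
Expanding both sides shows that
\begin{equation}\label{ident}
(q|h)_p=d(p,y)+(q|h)_y-(p|q)_y-(p|h)_y,\qquad p,q,h,y\in W.
\end{equation}

We use the following standard facts; see \cite{BH} and \cite{GH}. There are integer constants $\delta\geq1$ and $\kappa\geq1$ such that:
\begin{enumerate}
\item $(x|z)_w\geq\min((x|y)_w,(y|z)_w)-\delta$ for all $w,x,y,z\in W$.
\item If vertices $v,v'$ lie on geodesics from $w$ to $x,y$ respectively, and $d(w,v)=d(w,v')\leq(x|y)_w$, then $d(v,v')\leq\delta$.
\item Every subgroup of $W$ either has order at most $\kappa$ or contains an element of infinite order.
\item If $g\in W$ has infinite order, then $\langle g\rangle$ has finite index in the centralizer of $g$.
\end{enumerate}

\subsection{Junctions}
Let $H$ be a subgroup of $W$. We call $x\in W$ a \emph{junction} of $H$ if there are $h_1,h_2,h_3\in H$, not necessarily distinct, such that
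\[
(h_i|h_j)_x\leq2\delta\qquad\text{for all }i\neq j.
\]
The set $\Jn(H)$ of junctions is $H$-stable and contains $H$. If $H\seq U$, then $\Jn(H)\seq\Jn(U)$.

Given a geodesic $\gamma$ from $p$ to $q$ and an element $h\in W$, the \emph{foot} of $h$ on $\gamma$ is the vertex of $\gamma$ at distance $\lfloor(q|h)_p\rfloor$ from $p$.

\begin{lem}\label{foot}
If $p,q,h\in H$, then the foot of $h$ on any geodesic from $p$ to $q$ is a junction of $H$.
\end{lem}

\begin{proof}
Let $v$ be the foot and put $r:=d(p,v)$. By \ref{hypfacts}(b), $d(v,h)\leq d(p,h)-r+\delta$. Hence $(p|q)_v=0$, $(p|h)_v\leq\delta/2$ and $(q|h)_v\leq(q|h)_p-r+\delta/2\leq2\delta$.
\end{proof}

\begin{prop}\label{jgen}
There is a constant $c_1$ such that $\gen(H)\leq c_1\,|H\bs\Jn(H)|$ for every subgroup $H$ of $W$ with $H\bs\Jn(H)$ finite.
\end{prop}

\begin{proof}
Join two junctions by an edge if they are consecutive among the junctions on some geodesic with both ends in $H$. This graph is $H$-invariant, and all of $H$ lies in one component. By Lemma \ref{graph}(a), applied to that component, it suffices to bound the valence by a constant.

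Fix a junction $x$. The number of its neighbors within distance $6\delta$ is bounded. For any other neighbor $y$, choose a geodesic as above, oriented so that $x$ precedes $y$. Label $y$ by the vertex of this geodesic at distance $6\delta$ beyond $x$. The number of labels is bounded. So it is enough to show that neighbors $y,y'$ with the same label satisfy $d(y,y')\leq5\delta$.

Let the chosen geodesics be $\gamma$, from $p$ to $q$, and $\gamma'$, from $p'$ to $q'$. We may assume that $e:=d(x,y)\leq e':=d(x,y')$. Since the labels agree, $r:=(q|q')_x\geq6\delta$. As $(p|q)_x=0$, it follows from \ref{hypfacts}(a) that $(p|q')_x\leq\delta$. By \eqref{ident}, the foot of $q'$ on $\gamma$ lies beyond $x$, at a distance between $r-\delta-1>0$ and $r$. It is a junction by Lemma \ref{foot}, so $e\leq r$. By \ref{hypfacts}(b), the vertex $y''$ of $\gamma'$ at distance $e$ beyond $x$ satisfies $d(y,y'')\leq\delta$. In particular, $(p'|q')_y\leq\delta$.

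Choose $h_1,h_2,h_3\in H$ showing that $y$ is a junction. By \ref{hypfacts}(a), at most one index $i$ has $(p'|h_i)_y>3\delta$, and at most one has $(q'|h_i)_y>3\delta$. So some $h=h_i$ satisfies neither inequality. Then \eqref{ident} gives
\[
-4\delta\leq(q'|h)_{p'}-d(p',y)\leq3\delta .
\]
Also $d(p',y)$ differs from $d(p',x)+e$ by at most $\delta$. The foot of $h$ on $\gamma'$ therefore lies beyond $x$, at a distance between $e-5\delta-1>0$ and $e+4\delta$. It is a junction, so $e'\leq e+4\delta$. Hence
\[
d(y,y')\leq d(y,y'')+e'-e\leq5\delta.\qedhere
\]
\end{proof}

\subsection{Junctions of reflection subgroups}
For each reflection $t$ of $W$, fix an element $y_t\in W$ with $d(y_t,ty_t)=1$. The next lemma collects what is needed to count junctions.

\begin{lem}\label{tools}
\begin{enumerate}
\item If $\alpha\in\Phi$ separates $x$ from $h$, and $t=s_\alpha$, then $(h|y_t)_x\geq\frac12(d(x,tx)-1)-2\delta$.
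\item For any $z_1,z_2,z_3\in W$, the set of $x\in W$ with $(z_i|z_j)_x\leq4\delta$ for all $i\neq j$ has diameter at most $34\delta$.
\item Let $A$ be a set of at most $n+1$ reflections which generates an infinite group, and let $R\in\mathbb N$. At most $\kappa(n+1)^{R(n+1)}$ elements $x\in W$ satisfy $d(x,tx)\leq R$ for all $t\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a). Put $r:=\frac12(d(x,tx)-1)$. If $d(y,ty)=1$, then $d(y,tx)=d(ty,x)\leq d(y,x)+1$, and so $(y|tx)_x\geq r$. This applies to $y_t$. It also applies to some vertex $y$ of a geodesic from $x$ to $h$, since $\alpha$ separates the ends of one of its edges. For this vertex, $(h|y)_x=d(x,y)\geq(y|tx)_x\geq r$. Now apply \ref{hypfacts}(a) twice, along the sequence $h,y,tx,y_t$.

We prove (b). Put $\tau:=(z_2|z_3)_{z_1}$. For $x$ in the given set, \eqref{ident} yields $\tau-4\delta\leq d(z_1,x)\leq\tau+8\delta$. Hence
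\[
(x|z_2)_{z_1}=d(z_1,x)-(z_1|z_2)_x\geq\tau-8\delta.
\]
Two such elements $x,x'$ have $(x|x')_{z_1}\geq\tau-9\delta$, and so $d(x,x')\leq34\delta$.

We prove (c). Suppose that an element $g$ of infinite order centralizes $A$. By \ref{hypfacts}(d), $\langle g\rangle$ is a central subgroup of some finite index $k$ in the centralizer $Z$ of $g$. The transfer $z\mapsto z^k$ is a homomorphism $Z\to\langle g\rangle$. Its kernel meets $\langle g\rangle$ trivially, so it is finite. But the kernel contains the involutions in $A$, a contradiction. By \ref{hypfacts}(c), the centralizer of $A$ therefore has order at most $\kappa$.

The fibers of the map $x\mapsto(x^{-1}tx)_{t\in A}$ are cosets of this centralizer. For $x$ as in (c), each $x^{-1}tx$ is one of the at most $(n+1)^R$ elements of length at most $R$. This gives the bound.
\end{proof}

\begin{prop}\label{jcount}
There is a constant $c_2$ such that $|U\bs\Jn(U)|\leq c_2\,a^{n+3}$ for every reflection subgroup $U$ of finite rank $a\geq1$.
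\end{prop}

\begin{proof}
By \ref{refsub}(e), we have to count the junctions $x\in D_U$. Define constants by $R_0:=0$ and $R_{k+1}:=2\kappa R_k+12\delta+1$. For a given $x$, put
\[
J_k:=\{\beta\in\Pi_U\mid d(x,s_\beta x)\leq R_k\},\qquad 0\leq k\leq n+1 .
\]

Suppose first that $J_{n+1}$ is not spherical. Since spherical sets have at most $n$ elements, $J_{n+1}$ has a non-spherical subset with at most $n+1$ elements. There are at most $(a+1)^{n+1}$ such subsets of $\Pi_U$. By Lemma \ref{tools}(c), each occurs for at most a constant number of elements $x$.

Suppose now that $J_{n+1}$ is spherical. Then $|J_{n+1}|\leq n$, so $J_k=J_{k+1}=:J$ for some $k\leq n$. Each $g\in U_J$ is a product of at most $\kappa$ reflections in roots of $J$, so $d(x,gx)\leq\kappa R_k$. Define
\[
T_J:=\{gs_\beta g^{-1}\mid g\in U_J,\ \beta\in\Pi_U\sm J\},\qquad Y_J:=U_J\cup\{y_t\mid t\in T_J\}.
\]
The set $Y_J$ depends only on $J$ and has at most $\kappa(a+1)$ elements. For $t=gs_\beta g^{-1}\in T_J$,
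\begin{equation}\label{far}
d(x,tx)\geq d(x,s_\beta x)-2d(x,g^{-1}x)>R_{k+1}-2\kappa R_k=12\delta+1 .
\end{equation}

Choose $h_1,h_2,h_3\in U$ showing that $x$ is a junction. We attach to each $h_i$ an element $z_i\in Y_J$. If $h_i\in U_J$, take $z_i:=h_i$. Otherwise \eqref{factor} provides $g\in U_J$ and $\beta\in\Pi_U\sm J$ with $h_i^{-1}g\beta\in\Phi^-$. The root $g\beta$ lies in $\Phi_U^+$ by \ref{refsub}(d). Since $x\in D_U$, we get $x^{-1}g\beta\in\Phi^+$ from \ref{refsub}(c). Thus $g\beta$ separates $x$ from $h_i$. Take $z_i:=y_t$, where $t=gs_\beta g^{-1}$. By Lemma \ref{tools}(a) and \eqref{far}, $(h_i|z_i)_x>4\delta$.

For $i\neq j$, apply \ref{hypfacts}(a) along the sequence $h_i,z_i,z_j,h_j$, omitting the first step if $h_i\in U_J$ and the last if $h_j\in U_J$. Since $(h_i|h_j)_x\leq2\delta$, we obtain $(z_i|z_j)_x\leq4\delta$. By Lemma \ref{tools}(b), the triple $(z_1,z_2,z_3)$ leaves at most a constant number of possibilities for $x$. There are at most $(a+1)^n$ choices of $J$, and at most $\kappa^3(a+1)^3$ triples for each.

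In all, the number of junctions in $D_U$ is at most a constant multiple of $(a+1)^{n+3}\leq(2a)^{n+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $H:=U\cap V$. Then $\Jn(H)\seq\Jn(U)\cap\Jn(V)$. By Lemma \ref{orbits} and Proposition \ref{jcount}, $|H\bs\Jn(H)|\leq c_2^2(ab)^{n+3}$. Proposition \ref{jgen} gives the theorem with $c=c_1c_2^2$.
\end{proof}

\end{document}
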